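\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}\newcommand{\U}{\mathcal U}\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\lt}{\triangleright}\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Exact real structures on all Podle\'s quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We construct $\U_q(\mathrm{su}(2))$-equivariant real even spectral triples on the non-standard Podle\'s spheres for which the commutant property and the first order condition hold exactly. They have the K-homology class of the isospectral Dirac operator, satisfy Poincar\'e duality, and exist in every metric dimension $d\ge3$. The range is optimal: on these spheres no equivariant spectral triple of smaller dimension has an exact real structure, whatever its Hilbert space. We also give regular examples on all Podle\'s spheres.
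\end{abstract}

\section{Introduction}

The Podle\'s spheres $S^2_{qt}$ \cite{Po}, with $0<q<1$ and $t\in[0,1]$, are a basic test of whether quantum group symmetry is compatible with Connes' notion of a real spectral triple \cite{Co}. The standard sphere, $t=1$, carries an equivariant real spectral triple of dimension $0$ \cite{DS}. For the whole family, D\k{a}browski, D'Andrea, Landi and Wagner \cite{DDLW}, extending \cite{DLPS}, constructed equivariant triples of dimension $2$ which are isospectral to the round sphere. Their real structure satisfies the commutant property and the first order condition only modulo infinitesimals. The same defect appears in \cite{DLSSV,Si}, and it is suggested in \cite{DDLW} that it may be characteristic of equivariant geometries. As far as we know, no exact equivariant example has been given for $t\ne1$, and the published negative statements concern particular spinor modules of rank two.

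We determine when the defect can be removed. For $t\ne1$, \emph{an equivariant spectral triple of metric dimension $d$ with an exact real structure exists if and only if $d\ge3$.} The triples of Theorem~\ref{main} are even, have the reality signs and the K-homology class of the isospectral triple, and have a unimodular intersection form. The converse, Theorem~\ref{lower}, assumes neither a grading nor regularity, and allows arbitrary multiplicities in the Hilbert space. In particular, the weakening of the axioms in \cite{DDLW} cannot be avoided in dimension $2$.

The construction rests on equivariant bimodules of infinite rank. They are the counterparts of the discrete series, and their limits, of the quantum $SL(2,\mathbb R)$ of De Commer and Dzokou Talla \cite{DD}; we build them directly. As for finite spectral triples \cite{Kr}, the Dirac operator is the sum of a left linear and a right linear operator, so the first order condition is automatic. The difficulty is to get a compact resolvent together with a non-zero index.

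The triples of Theorem~\ref{main} are not claimed to be regular. Section~\ref{sec:an} gives regular exact triples of dimension $3$ for $t\neq1$, and regular exact triples of dimension $4$ in the isospectral class for every $t\in[0,1]$.

\section{Preliminary definitions}

A \emph{spectral triple} $(\A,\HH,D)$ consists of a faithful unital $*$-representation $\pi$ of $\A$ on $\HH$ and a self-adjoint operator $D$ with compact resolvent, such that each $\pi(b)$ preserves $\dom D$ and $[D,\pi(b)]$ is bounded. It is \emph{even} if there is a grading $\gamma$ for which $\pi$ is even and $D$ is odd. It is \emph{regular} if all iterated commutators of $|D|$ with $\pi(b)$ and $[D,\pi(b)]$ are bounded.

Let $n_D(\Lambda)$ be the number of eigenvalues of $|D|$ in $[0,\Lambda]$. We say that the \emph{metric dimension} is $d$ if $n_D(\Lambda)\asymp\Lambda^d$ as $\Lambda\to\infty$. For $d>1$, $d^+$-summability means $n_D(\Lambda)=O(\Lambda^d)$.

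\begin{df}
An \emph{exact real structure} is an antiunitary operator $J$ such that $J^2=\pm1$, $JD=\pm DJ$ and
\[
[\pi(b),J\pi(c)J^{-1}]=0,\qquad [[D,\pi(b)],J\pi(c)J^{-1}]=0,\qquad b,c\in\A .
\]
An even triple has \emph{KO-dimension} $2$ if $J^2=-1$, $JD=DJ$ and $J\gamma=-\gamma J$.
\end{df}

\section{The Podle\'s spheres and their symmetries}

For real $y$ we write
\[
\tau_y=q^{-y}-q^y,\qquad \{y\}=q^{-y}+q^y,\qquad [y]=\tau_y/\tau_1 .
\]
The function $\tau$ is odd and increasing. We shall use
\begin{equation}\label{ids}
\tau_{y+s}+\tau_{y-s}=\tau_y\{s\},\qquad [s+2]\tau_y-[s]\tau_{y+2}=[2]\tau_{y-s}.
\end{equation}
The Hopf $*$-algebra $\U=\U_q(\mathrm{su}(2))$ is generated by $k=k^*$, $k^{-1}$, $e$ and $f=e^*$, with
\[
ke=qek,\quad [e,f]=\frac{k^2-k^{-2}}{q-q^{-1}},\quad \Delta k=k\otimes k,\quad \Delta e=e\otimes k+k^{-1}\otimes e .
\]
Thus $e$ raises weights; the names $e,f$ are interchanged in \cite{DDLW}.

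For $a\in\mathbb R$, let $\A_a$ be the $*$-algebra generated by $x$ and $z=z^*$ with
\begin{equation}\label{rel}
zx=q^2xz,\qquad x^*x=1-q\tau_az-q^2z^2,\qquad xx^*=1-q^{-1}\tau_az-q^{-2}z^2 .
\end{equation}
Put $w=[2]z+\tau_a$. Then $\A_a$ is a $\U$-module $*$-algebra in which $x,w,x^*$ span a spin $1$ module, with $k\lt x=qx$ and
\[
f\lt x=q^{-1/2}w,\quad f\lt w=-q^{-1/2}[2]x^*,\quad e\lt w=q^{1/2}[2]x,\quad e\lt x^*=-q^{1/2}w .
\]
For $t\in[0,1)$ and $q^{2a}=1-t$, this is the algebra $\A(S^2_{qt})$ of \cite{DDLW}, through $x_1=q^a\sqrt{1+q^2}\,x$ and $x_0=t+q^a[2]z$. The map $x\mapsto-x$, $z\mapsto-z$ is an equivariant isomorphism $\vartheta:\A_a\to\A_{-a}$. It acts by $-1$ on the spin $1$ module.

All representations of $\U$ are \emph{integrable}, that is, sums of the spin $l$ modules. Algebraic identities are understood on the algebraic sum of the isotypic components. A \emph{Hilbert left module} is a $*$-representation of the sphere algebra on such a Hilbert space with $h(b\xi)=(h_{(1)}\lt b)\,h_{(2)}\xi$.

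\begin{df}
A real spectral triple is \emph{equivariant} if $\HH$ is a Hilbert left module, the spectral projections of $D$ and the grading (if any) commute with $\U$, and
\begin{equation}\label{J}
JkJ^{-1}=k^{-1},\qquad JeJ^{-1}=-f,\qquad JfJ^{-1}=-e .
\end{equation}
\end{df}
Condition \eqref{J} is \cite[(6.1)]{DDLW}.

\section{Equivariant representations}

\subsection{Left modules}

In an equivariant left module, let $E_l$ be the space of highest weight vectors of spin $l$, and let $E=\bigoplus_lE_l$. For $\xi\in E_l$ put $X\xi=x\xi\in E_{l+1}$, and let $W\xi\in E_l$ be the spin $l$ component of $w\xi$. Applying $e$ to $w\xi$ and $f$ to $x\xi$ gives
\begin{equation}\label{left}
w\xi=W\xi+\frac{q^{l+1/2}[2]}{[2l+2]}fX\xi,\qquad xf\xi\equiv-q^{l+1/2}W\xi ,
\end{equation}
where $\equiv$ means equality modulo the range of $f$. Define $B$ on $E_l$ by
\begin{equation}\label{B}
q\tau_{2l+2}W=\{2l+1\}\tau_a-[2]B .
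\end{equation}
In a Hilbert left module, \eqref{rel}, \eqref{left} and $\|fX\xi\|^2=[2l+2]\|X\xi\|^2$ give
\begin{equation}\label{XX}
X^*X=\frac{[2l+2]}{q[2l+3]}(1-q\tau_aZ-q^2Z^2),\qquad Z=\frac{W-\tau_a}{[2]}=\frac{q^{2l+2}\tau_a-B}{q\tau_{2l+2}} .
\end{equation}

We recall a model for the irreducible modules, by twisted primitive elements and products of linear factors \cite{Ko,DK,Ro,SW,DC}. Let $\OO=\OO(SU_q(2))\subset\U^*$, with $(h\lt\phi)(g)=\phi(gh)$. Its highest weight vectors are the homogeneous polynomials in two spin $\frac12$ vectors $u,v$, where $u(1)=v(f)=1$, $u(f)=v(1)=0$ and $vu=quv$. For $\lambda\ne0$, compose the action on $\A_y$ with the character $(x,z,x^*)\mapsto(\lambda,0,\lambda^{-1})$. This gives an equivariant homomorphism $\iota_{y,\lambda}:\A_y\to\OO$ with
\[
\iota_{y,\lambda}(x)=\lambda u^2+\tau_yuv-q^{-1}\lambda^{-1}v^2 .
\]
It is a $*$-homomorphism for $\lambda=1$. Set
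\[
\mathbf t_y=\tau_1(q^{-1/2}ek+q^{3/2}kf)+\tau_yk^2,\qquad
\OO_{y,y'}=\{\phi\in\OO:\phi(\mathbf t_yh)=\tau_{y'}\phi(h)\text{ for all }h\}.
\]
These spaces are $\U$-invariant. Since $\Delta\mathbf t_y=\mathbf t_y\otimes k^2+1\otimes\mathbf t_0$, we have $\OO_{y,y'}\OO_{y',y''}\subset\OO_{y,y''}$. Direct computation shows that
\[
u_y^\pm:=u\pm q^{\mp y-1}v\in\OO_{y,y\pm1},\qquad \mathsf x_y:=\iota_{y,1}(x)=u^+_yu^-_{y+1}=u^-_yu^+_{y-1}.
\]
For $N\in\frac12\Z$ let $\M_N=\OO_{a,a+2N}$, a left $\A_a$-module through $\iota_{a,1}$. It contains the vector $\eta_N=u_a^\pm u^\pm_{a\pm1}\cdots$ with $2|N|$ factors, where $\pm$ is the sign of $N$. Also $X^i\eta_N=\eta_N\mathsf x_{a+2N}^i$. Counting dimensions shows that $\M_N$ contains each spin $|N|,|N|+1,\dots$ exactly once.

Let $\xi=X^{l-|N|}\eta_N$, so that $\xi(1)=1$. Evaluating $X\xi$ at $\mathbf t_a$ gives
\[
\tau_1q^{l+3/2}(X\xi)(f)=\tau_{a+2N}-q^{2l+2}\tau_a .
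\]
Evaluating \eqref{left} at $1$ now shows that $B=\tau_{a+2N}$ on $\M_N$. With the Haar inner product, \eqref{XX} becomes
\begin{equation}\label{chi}
X^*X=\chi_{l,N}:=\frac{\tau_{l+1-N}\,\tau_{l+1+N}\,\{l+1-N-a\}\{l+1+N+a\}}{q\,\tau_{2l+2}\,\tau_{2l+3}} .
\end{equation}

Schm\"udgen and Wagner proved that every Hilbert left module is a direct sum of irreducible ones, and that there are two of these with any given lowest spin $l>0$ and one with lowest spin $0$ (\cite[Theorem 4.1]{SW}; see also \cite[Proposition 4.1]{DDLW}). Hence the $\M_N$ form a complete list. We call $N$ the \emph{left charge}, and use the same symbol for a module and its completion.

The numbers $\chi_{l,N}$ are bounded away from $0$ and equal $1+O(q^{2(l-|N|)})$, uniformly in $N$. So there is $C$ such that, in every Hilbert left module,
\begin{equation}\label{power}
C^{-1}\|\xi\|\le\|X^i\xi\|\le C\|\xi\|,\qquad \xi\in E,\ i\ge0 .
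\end{equation}

The \emph{isospectral triple} of \cite[Proposition 7.2]{DDLW} acts on $\M_{1/2}\oplus\M_{-1/2}$. Its Dirac operator exchanges the summands and has modulus $l+\frac12$ on spin $l$. We orient it so that $\M_{1/2}$ is the even part.

\subsection{Bimodules}

A \emph{multiplet} on a left module is a linear map $R$ from the span of $x,w,x^*$ to left linear operators, such that $hR(b)=R(h_{(2)}\lt b)h_{(1)}$. An equivariant right action of $\A_{a'}$, written $R(b)\xi=\xi b$, is an example. Define $Y=R(x)|_E$ and $W':E_l\to E_l$ so that, as in \eqref{left},
\begin{equation}\label{right}
R(w)\xi=-q^2W'\xi+\frac{q^{-l+1/2}[2]}{[2l+2]}fY\xi,\qquad R(x)f\xi\equiv q^{-l+1/2}W'\xi .
\end{equation}
Define $B'$ by \eqref{B} with $W',a'$ in place of $W,a$. The \emph{mirror} of a formula is obtained by exchanging $(X,W,B,a)$ with $(Y,W',B',a')$.

\begin{lem}
We have $XY=YX$. The following relations and their mirrors hold on $E_l$:
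\begin{gather}
[2l+2](WY-YW)=[2]W'X,\label{M}\\
[2]B'X=[2l+2]BY-[2l+4]YB+[2]\tau_aY+\{2l+3\}\tau_{a'}X,\label{M1}\\
[2l]BY=[2l+2]YB+[2]XB'-[2]\tau_aY-\{2l+1\}\tau_{a'}X.\label{M2}
\end{gather}
\end{lem}
\begin{proof}
Apply $wR(x)=R(x)w$ and $xR(w)=R(w)x$ to $\xi\in E_l$, and reduce modulo the range of $f$ using \eqref{left} and \eqref{right}. This gives \eqref{M} and its mirror. Inserting \eqref{B} gives \eqref{M1}. Eliminating $B'X$ between \eqref{M1} and its mirror, and dividing by $[2l+4]$, gives \eqref{M2}.
\end{proof}

By the Wigner--Eckart theorem, a multiplet has three parts, which change the spin by $1$, $0$ and $-1$. The first is determined by $Y$. The second is determined by $W'$, its $w$-component on each spin being proportional to $fe-q^2ef$. If the left module is a $*$-representation, then $R^\dagger(b)=R(k^2\lt b^*)^*$ is again a multiplet.

\begin{lem}\label{van}
If $R^\dagger=\pm R$ and $Y=0$, then $R=0$.
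\end{lem}
\begin{proof}
By \eqref{M} and its mirror, $XW'=W'X=0$, so $W'=0$. The spin lowering part vanishes because it is obtained from the spin raising part by taking adjoints.
\end{proof}

A \emph{Hilbert bimodule} is a Hilbert left module $\K$ with a commuting equivariant right action such that $R^\dagger=R$. This action is bounded by \eqref{rel}, since $b\mapsto R(k\lt b)$ preserves $*$. The conjugate space $\bar\K$ is a Hilbert bimodule for
\[
k\bar\xi=\overline{k^{-1}\xi},\quad e\bar\xi=-\overline{f\xi},\quad f\bar\xi=-\overline{e\xi},\quad
b\bar\xi=\overline{\xi\,(k\lt b^*)},\quad \bar\xi b=\overline{(k\lt b^*)\,\xi}.
\]
In the same way, an equivariant exact real structure makes $\HH$ a Hilbert bimodule, with $R(b)=J\pi(k\lt b^*)J^{-1}$.

For $\xi\in E_l$, let $\xi_-$ be the positive multiple of $f^{2l}\xi$ of norm $\|\xi\|$. Then $(Y\xi)_-=-q^{-1}\xi_-x^*$. By the form of the spin preserving part, the spin $l$ component of $\xi_-w$ is $(W'\xi)_-$. So the antiunitary map $\xi\mapsto(-1)^{\lfloor l\rfloor}\overline{\xi_-}$ carries the operators $Y,W'$ of $\K$ to the operators $X,W$ of $\bar\K$, and vice versa. Consequently the mirrors of \eqref{XX}--\eqref{power} hold in every Hilbert bimodule. The operator $B'$ is self-adjoint, commutes with $Y$, and has eigenvalues $\tau_{a'+2N'}$ with $|N'|\le l$. We call $N'$ the \emph{right charge}.

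\subsection{The discrete series}

Fix $a,a'\in\mathbb R$ and $n\in\{\frac12,1,\frac32,\dots\}$ with $\sigma:=a+a'+2n>0$. Let $\A_{a'}$ act on $\OO$ by right multiplication through $\iota_{a',\lambda}$, where $\lambda=-q^\sigma$. Comparing coefficients of $u^2,uv,v^2$, we get for every $y$
\begin{equation}\label{exp}
\iota_{a',\lambda}(x)=\alpha^+_y\,u^+_yu^+_{y+1}+\alpha^0_y\,\mathsf x_y+\alpha^-_y\,u^-_yu^-_{y-1},
\end{equation}
\[
\alpha^\pm_y=\pm q^{1\pm y}\,\frac{\tau_{y\pm\sigma}+\tau_{a'}}{\{y\}\{y\pm1\}},\qquad
\alpha^0_y=\frac{\tau_y\tau_{a'}-[2]\{\sigma-1\}}{\{y-1\}\{y+1\}} .
\]
From now on $y=a+2N$. We have $\alpha^+_y>0$ for $N\ge n$, $\alpha^-_y<0$ for $N>n$, and $\alpha^-_y=0$ for $N=n$. Therefore
\[
\DD_n(a,a'):=\M_n\oplus\M_{n+1}\oplus\M_{n+2}\oplus\cdots
\]
is an equivariant $\A_a$-$\A_{a'}$-bimodule, in which
\begin{equation}\label{Y}
Y\eta_N=\alpha^+_y\eta_{N+1}+\alpha^0_yX\eta_N+\alpha^-_yX^2\eta_{N-1}.
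\end{equation}
In particular, the vectors $X^iY^j\eta_n$ form a basis of $E$.

\begin{prop}\label{unit}
The Haar inner products on the summands can be rescaled so that their orthogonal sum $\DD_n(a,a')$ is a Hilbert bimodule. The limits $g_N=\lim_i\|X^i\eta_N\|^2$ then satisfy $g_{N+1}/g_N=-q^{-2y-2}\alpha^-_{y+2}/\alpha^+_y$.
\end{prop}
\begin{proof}
Let $l\ge N+2$, and use the basis $X^{l-N}\eta_N$ of $E_l$. By \eqref{M1}, \eqref{Y} and \eqref{ids}, $B'$ is real and tridiagonal in this range. Its entries from $N$ to $N+1$ and from $N+1$ to $N$ are
\[
\tau_{l-N}\{l-N-a\}\,\alpha^+_y\qquad\text{and}\qquad-\tau_{l+N+1}\{l+N+1+a\}\,\alpha^-_{y+2}.
\]
Symmetry of $B'$ between these two vectors amounts to
\[
\frac{\|X^{l-N-1}\eta_{N+1}\|^2}{\|X^{l-N}\eta_N\|^2}
=-\frac{\alpha^-_{y+2}}{\alpha^+_y}\cdot\frac{\tau_{l+N+1}\{l+N+1+a\}}{\tau_{l-N}\{l-N-a\}} .
\]
The right side is positive. By \eqref{chi}, both sides are multiplied by $\chi_{l,N+1}/\chi_{l,N}$ when $l$ increases by one. So we can choose the scales recursively to make the identity hold for all $l\ge N+2$. Letting $l\to\infty$ gives $g_{N+1}/g_N$.

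Consider the block of the multiplet $R-R^\dagger$ between two fixed summands. Its operator $W'$ vanishes for large $l$. By the mirror of \eqref{M}, $WY=0$ for this block and large $l$. On a summand of positive charge, $W$ is non-zero for large $l$ by \eqref{B}. Thus the operator $Y$ of the block vanishes for large $l$, and so for all $l$, since it commutes with the injective operator $X$. Lemma~\ref{van} gives $R=R^\dagger$.
\end{proof}

The next lemma puts $B,B'$ in the split form of a Leonard pair \cite{Te}.

\begin{lem}\label{split}
Put $\mu_j=\tau_{a+2n+2j}$ and $\nu_j=\tau_{a'}-\tau_{a'-2j}=\tau_j\{j-a'\}$. Then
\begin{equation}\label{sp}
BY^j\eta_n=\mu_jY^j\eta_n+\nu_jXY^{j-1}\eta_n ,
\end{equation}
and the mirror formula holds. Moreover $\overline{\DD_n(a,a')}\cong\DD_n(a',a)$ as Hilbert bimodules.
\end{lem}
\begin{proof}
Write $B'\eta_n=\beta\eta_n$. At $N=n$ we have $\alpha^0_y=-\{a'-1\}/\{y+1\}$, so \eqref{Y} gives \eqref{sp} for $j=1$. Since $B'$ commutes with $Y$, relation \eqref{M2} passes from $j$ to $j+1$ in \eqref{sp} exactly when, with $l=n+j$,
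\[
[2l]\mu_{j+1}=[2l+2]\mu_j-[2]\tau_a,\qquad
[2l]\nu_{j+1}=[2l+2]\nu_j+[2]\beta-\{2l+1\}\tau_{a'}.
\]
By \eqref{ids}, the first identity always holds, and the second is equivalent to $\beta=\tau_{a'+2n}$. The step $j=0$ therefore determines $\beta$, and induction proves \eqref{sp}. The same induction proves its mirror.

It follows that matching the monomial bases gives a map from the space $E$ of $\overline{\DD_n(a,a')}$ to that of $\DD_n(a',a)$ which intertwines $X,Y,B,B'$. On each $E_l$, an operator commuting with $B$ and $B'$ preserves two opposite flags, so it is diagonal. It is then scalar because $\nu_j\ne0$ for $j\ge1$. Hence the two inner products are proportional on $E_l$, and by \eqref{chi} the factor does not depend on $l$. After rescaling, our map extends to a unitary $\U$-map. It intertwines the left actions, which are determined by $X,W,X^*$, and the right actions by Lemma~\ref{van}.
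\end{proof}

\section{Equivariant Dirac operators}\label{sec:D}

Let $a\ge0$ and $s=\pm1$. We write $\DD^s_m$ for $\DD_m(a,sa)$, regarded as an $\A_a$-bimodule, through $\vartheta$ on the right if $s=-1$. Using $\vartheta$ multiplies $Y$, and hence $\nu_j$ in \eqref{sp}, by $s$. By Lemma~\ref{split}, as left modules,
\begin{equation}\label{types}
\DD^s_m\cong\bigoplus_{N\ge m}\M_N,\qquad \overline{\DD^s_m}\cong\bigoplus_{N\ge m}\M_{sN},
\end{equation}
where $N-m\in\Z$.

Let $P_j=Y^j\eta_m+\cdots$ and $P'_i=X^i\eta_m+\cdots$ be the eigenvectors of $B$ and $B'$ given by \eqref{sp} and its mirror. We obtain two orthonormal bases of $E_l$,
\[
\ell_{ij}=X^iP_j/\|X^iP_j\|,\qquad r_{ij}=Y^jP'_i/\|Y^jP'_i\|,\qquad l=m+i+j .
\]
Fix $n\in\{\frac12,1,\dots\}$. All the following operators are extended from $E$ so as to commute with $\U$. Put $N\ell_{ij}=(m+j)\ell_{ij}$ and $N'r_{ij}=(m+i)r_{ij}$, and define
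\[
U:\DD^-_m\to\DD^+_m,\quad U\ell_{ij}=\ell_{ij};\qquad\quad
V_s:\DD^s_{n+1}\to\DD^s_n,\quad V_sr_{ij}=r_{i+1,j}.
\]
The operator $N$ and the unitary $U$ are left linear and commute. The operator $N'$ and the isometry $V_s$ are right linear and commute. Fix also $\delta\in(0,1]$.

\begin{lem}\label{comm}
For every $b\in\A_a$, the commutators of $N^\delta$ and $N^\delta U$ with $R(b)$ are bounded, and so are those of $N'^\delta$ and $N'^\delta V_s$ with $\pi(b)$.
\end{lem}
\begin{proof}
It suffices to take $b\in\{x,w,x^*\}$. Then $R(b)$ changes $N$ by at most one, so $[N^\delta,R(b)]$ is bounded. Put $\hat\eta_N=s^{N-m}g_N^{-1/2}\eta_N$. By \eqref{Y} and Proposition~\ref{unit},
\begin{equation}\label{Yn}
Y\hat\eta_N=\rho_N\hat\eta_{N+1}+s\alpha^0_yX\hat\eta_N-q^{2y-2}\rho_{N-1}X^2\hat\eta_{N-1},
\end{equation}
where $\rho_N=q^{-y-1}(-\alpha_y^+\alpha^-_{y+2})^{1/2}=1+O(q^{2N})$.

Take two of our bimodules whose values of $m$ differ by an integer, and identify their common summands by matching the vectors $\hat\eta_N$. By \eqref{exp}, each block $\M_N\to\M_{N+\varepsilon}$ of $R(b)$ is the corresponding coefficient in \eqref{Yn} times an operator which is the same for both bimodules.

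For $\varepsilon=\pm1$, the two coefficients have ratio $1+O(q^{2N})$, and the blocks are uniformly bounded. For $\varepsilon=0$, the coefficients
\[
s\alpha^0_y=\frac{\tau_y\tau_a-s[2]\{\sigma-1\}}{\{y-1\}\{y+1\}}
\]
differ by $O(q^{4N})$. The common operator is then right multiplication by the member of the spin $1$ module of $\mathsf x_y$ that corresponds to $b$. Its norm is $O(q^{-2N})$, because right multiplication by a fixed element of $\OO$ is bounded in the Haar norm. So in all cases the blocks differ by $O(q^{2N})$, which proves the claim for $N^\delta U$.

This argument applies for either sign of $a$, provided $\sigma>0$. By Lemma~\ref{split}, it thus applies to the conjugates of $\DD^s_{n+1}$ and $\DD^s_n$, where the identification is $V_s$ up to an overall sign. This gives the remaining claims.
\end{proof}

Next we compare the two bases. We label $\ell_{ij}$, $r_{ij}$ and $X^iY^j\eta_m$ by $N=m+j$. A sequence of matrices $M_l$ with such labels is said to have \emph{symbol} $\phi(\omega)=\sum_k\phi_k\omega^k$, $|\omega|=1$, if for some $C,\epsilon>0$
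\[
|M_l(N-k,N)|\le Ce^{-\epsilon|k|},\qquad M_l(N-k,N)\to\phi_k\ \text{ as }\min(N,l-N)\to\infty .
\]
By dominated convergence, symbols multiply under products and are conjugated under adjoints. The commutators $[N,M_l]$ are uniformly bounded.

\begin{lem}\label{symb}
On $E_l$ we have $\|N+N'-l\|=O(1)$. In the bases $\ell_{ij}$, the operator $V_s$ has symbol
\[
\beta_s(\omega)=\frac{\omega+c_s}{1+c_s\omega},\qquad c_+=q^{2a+2n},\quad c_-=-q^{2n}.
\]
\end{lem}
\begin{proof}
Work in $\DD^s_m$, and put $c=sq^\sigma$, so that $|c|<1$. By \eqref{sp},
\[
P_j=\sum_k\gamma_{jk}X^kY^{j-k}\eta_m,\qquad Y^j\eta_m=\sum_k\tilde\gamma_{jk}X^kP_{j-k},
\]
\[
\gamma_{jk}=\prod_{r=1}^k\frac{s\nu_{j-r+1}}{\mu_j-\mu_{j-r}},\qquad
\tilde\gamma_{jk}=\prod_{r=1}^k\frac{s\nu_{j-k+r}}{\mu_{j-k}-\mu_{j-k+r}} .
\]
Insert $\nu_j=\tau_j\{j-sa\}$ and $\mu_j-\mu_{j-r}=\tau_r\{a+2m+2j-r\}$. We find that $\gamma_{jk}$ and $\tilde\gamma_{jk}$ equal
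\[
\frac{c^kq^{k(k-1)}}{(q^2;q^2)_k}\qquad\text{and}\qquad\frac{(-c)^k}{(q^2;q^2)_k},
\]
respectively, times factors which are uniformly bounded and tend to $1$ as $j\to\infty$ for fixed $k$. By Euler's identities, the two triangular matrices have symbols $\phi_m(\omega)$ and $1/\phi_m(\omega)$, where $\phi_m(\omega)=\prod_{r\ge0}(1+cq^{2r}\omega)$.

By \eqref{Yn}, $P_j=g_m^{1/2}\rho_m\cdots\rho_{m+j-1}\hat\eta_{m+j}$. Together with \eqref{chi}, this shows that $\|X^iP_j\|$ is bounded above and below, and has a positive limit as $\min(i,j)\to\infty$. The mirror statements hold for $Y^jP'_i$, with $\bar\omega$ in place of $\omega$.

Hence the matrix $T_m$ expressing the $r_{ij}$ in the basis $\ell_{ij}$ has as symbol a positive multiple of $\phi_m(\bar\omega)/\phi_m(\omega)$. The multiple is $1$, since $T_m$ is unitary. Now $N'=T_m(l+m-N)T_m^*$, which gives the first claim.

In the bases $r_{ij}$, the operator $V_s$ lowers the label by one, so it has symbol $\omega$ there. Since $\phi_n/\phi_{n+1}=1+c_s\omega$, its symbol in the bases $\ell_{ij}$ is $\omega(1+c_s\bar\omega)/(1+c_s\omega)$.
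\end{proof}

We now define the graded Hilbert bimodule $\K=\K^+\oplus\K^-$ by
\[
\K^+=\DD^-_n\oplus\DD^+_{n+1},\qquad \K^-=\DD^+_n\oplus\DD^-_{n+1}.
\]
Let $D_\K$ be the odd self-adjoint operator whose part from $\K^+$ to $\K^-$ is
\begin{equation}\label{D}
D^+=\begin{pmatrix}N^\delta U&N'^\delta V_+\\-N'^\delta V_-^*&N^\delta U^*\end{pmatrix}.
\end{equation}
It is essentially self-adjoint on the sum of the isotypic components, which are finite dimensional and invariant.

\begin{prop}\label{ell}
For large $l$, the eigenvalues of $|D_\K|$ on spin $l$ lie between two fixed positive multiples of $l^\delta$. Consequently $n_{D_\K}(\Lambda)\asymp\Lambda^{3/\delta}$.
\end{prop}
\begin{proof}
The upper bound is clear. The restriction of $D^+$ to $E_l$ is a square matrix, so it suffices to bound $(D^+)^*D^+$ from below. We use the bases $\ell_{ij}$, in which $U$ is the identity. Put
\[
F=(N/l)^\delta,\qquad G=(1-N/l)^\delta,\qquad H=(FG)^{1/2}.
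\]
All errors below are in operator norm, as $l\to\infty$. By Lemma~\ref{symb} and polynomial approximation, $(N'/l)^\delta=G+o(1)$, and $F,G,H$ commute with $V_\pm$ up to $o(1)$. The projection $1-V_-V_-^*$ is onto $N'=n$, so $G(1-V_-V_-^*)=o(1)$. Therefore
\[
l^{-2\delta}(D^+)^*D^+=F^2+G^2+H\begin{pmatrix}0&V_+-V_-\\V_+^*-V_-^*&0\end{pmatrix}H+o(1).
\]
If $M_l$ has symbol $0$, then $HM_lH=o(1)$. Indeed, its diagonals are dominated by a summable sequence. Each of them tends to zero uniformly, because $H$ is small when $\min(N,l-N)$ stays bounded. We may thus replace $V_+-V_-$ by a finite section of the Toeplitz matrix of $\beta_+-\beta_-$, whose norm is at most $\theta=\max|\beta_+-\beta_-|$.

Both $\beta_\pm$ have modulus one. The equation $\beta_+(\omega)=-\beta_-(\omega)$ reads
\[
(c_++c_-)\operatorname{Re}\omega=-(1+c_+c_-).
\]
It has no solution on the circle, since $|c_\pm|<1$ implies $|c_++c_-|<1+c_+c_-$. Hence $\theta<2$, and
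\[
l^{-2\delta}(D^+)^*D^+\ge F^2+G^2-\theta FG-o(1)\ge(1-\theta/2)\,4^{-\delta}-o(1).
\]
Finally, the spin $l$ component has dimension $\asymp l^2$ for $l\in n+\mathbb N$.
\end{proof}

\section{Equivariant real even spectral triples}

The real structure comes from the usual doubling.

\begin{lem}\label{double}
Let $\K$ be a graded Hilbert bimodule. Let $D_\K$ be an odd equivariant self-adjoint operator with compact resolvent and bounded commutators with both actions. Suppose that, on a core invariant under the actions, $D_\K$ is the sum of a left linear and a right linear operator. Then
\[
\HH=\K\oplus\bar\K,\quad D=D_\K\oplus\bar D_\K,\quad \gamma=\gamma_\K\oplus(-\bar\gamma_\K),\quad J(\xi,\bar\eta)=(-\eta,\bar\xi)
\]
is an equivariant even spectral triple with an exact real structure of KO-dimension $2$.
\end{lem}
\begin{proof}
The signs and \eqref{J} follow from the definitions. We have $J\pi(c)J^{-1}=R(k\lt c^*)$, which gives the commutant property. Only the right linear part of $D$ contributes to $[D,\pi(b)]$, so this commutator is right linear.
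\end{proof}

\begin{thm}\label{main}
Let $0<q<1$, $t\in[0,1)$ and $d\ge3$. There is an equivariant even spectral triple on $\A(S^2_{qt})$, of metric dimension $d$, with an exact real structure of KO-dimension $2$. Its class in $K^0(C(S^2_{qt}))$ is that of the isospectral triple, and its intersection form on $K_0(C(S^2_{qt}))$ is unimodular.
\end{thm}
\begin{proof}
Take \eqref{D} with $n=\frac12$ and $\delta=3/d$. Lemma~\ref{comm}, Proposition~\ref{ell} and Lemma~\ref{double} give the first assertion. By \eqref{types}, there is a left module $\mathcal R$, in which each spin has finite multiplicity, such that
\begin{equation}\label{virt}
\HH^+=\K^+\oplus\overline{\K^-}\cong\M_{1/2}\oplus\mathcal R,\qquad
\HH^-=\K^-\oplus\overline{\K^+}\cong\M_{-1/2}\oplus\mathcal R .
\end{equation}
Give $\C^2$ the spin $\frac12$ representation, with basis $v_\pm$. For any Hilbert left module, the operator
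\[
Q=\begin{pmatrix}-qz-\tau_a&x^*\\x&q^{-1}z\end{pmatrix}
\]
commutes with $\U$ on the tensor product of $\C^2$ with the module. By \eqref{rel}, $Q^2=1-\tau_aQ$. Thus $Q$ has eigenvalues $q^a$ and $-q^{-a}$, and $p=(Q+q^{-a})/\{a\}$ is a projection.

The compression of $D$ by $1$ or by $p$ is Fredholm and equivariant, and its isotypic components are finite dimensional. Its index is therefore the sum, over all spins, of the differences between the even and odd dimensions. By \eqref{virt}, $\mathcal R$ cancels. So both indices agree with those of the isospectral triple, and the index for $1$ is zero.

In $\C^2\otimes\M_{\pm1/2}$, each positive spin occurs twice. The operator $Q$ has both eigenvalues there, because $Q(v_+\otimes\xi)$ has the non-zero component $v_-\otimes X\xi$ for $0\ne\xi\in E_l$. The invariant vector is $v_+\otimes f\xi-q^{-1}v_-\otimes\xi$, with $\xi\in E_{1/2}$. By \eqref{left}, $Q$ acts on it as
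\[
q^2W+q^{-1}Z=(q\tau_a-B)/\tau_1 .
\]
This is $-q^{-a}$ for $N=\frac12$ and $q^a$ for $N=-\frac12$. Hence the index for $p$ is $-1$.

The algebra $C(S^2_{qt})$ is of type I, with $K_0\cong\Z^2$ and $K_1=0$ \cite{MNW}. By the universal coefficient theorem, $K^0=\operatorname{Hom}(K_0,\Z)$. The classes $[1]$ and $[p]$ are linearly independent, by the two indices and by pairing $[1]$ with a character. So the two K-homology classes coincide.

The intersection form sends a pair of projections $p_1,p_2$ to the index of $D$ compressed by $\pi(p_1)\otimes J\pi(p_2)J^{-1}$. It is antisymmetric because $JD=DJ$ and $J\gamma=-\gamma J$. An antisymmetric integer form on $\Z^2$ is a multiple of the determinant. Ours takes the value $-1$ on $(p,1)$, so it is unimodular.
\end{proof}

\section{The lower bound for the dimension}

\begin{thm}\label{lower}
Let $0<q<1$ and $t\in[0,1)$. For every equivariant spectral triple on $\A(S^2_{qt})$ with an exact real structure, there is $c>0$ such that $n_D(\Lambda)\ge c\Lambda^3$ for all large $\Lambda$. In particular, no such triple is $d^+$-summable with $d<3$.
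\end{thm}

We regard $\HH$ as a Hilbert bimodule with $a'=a$. Since $JD=\pm DJ$, both actions preserve $\dom D$ and have bounded commutators with $D$. Each $E_l$ reduces $D$.

Let $L$ be the algebraic inductive limit of the maps $X:E_l\to E_{l+1}$, summed over the two classes of $l$ modulo $\Z$. Give it the inner product $\lim_i\ip{X^i\xi,X^i\eta}$. Then $L=\bigoplus_NL_N$, where $L_N$ is the multiplicity space of $\M_N$, and $B=\tau_{a+2N}$ on $L_N$. By \eqref{power}, the spaces $E_l$ embed in $L$ with uniformly equivalent norms. The operator $Y$ induces an operator $\Theta$ on $L$ whose powers are uniformly bounded above and below.

Multiply \eqref{M1} by $q^{2l+2}$ and let $l\to\infty$. This shows that $\zeta=\lim_lq^{2l}B'|_{E_l}$ exists pointwise on $L$, and that
\begin{equation}\label{zeta}
[2]\tau_1\zeta=B\Theta-q^{-2}\Theta B+q^{-1}\tau_1\tau_a .
\end{equation}
The operators $q^{2l}B'|_{E_l}$ are uniformly bounded and self-adjoint, and $B'Y=YB'$. So $\zeta$ extends to a bounded self-adjoint operator on the completion of $L$, with $\zeta\Theta=q^2\Theta\zeta$. The theorem follows from the next two lemmas.

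\begin{lem}\label{nonzero}
If $\zeta\ne0$, then $n_D(\Lambda)\ge c\Lambda^3$ for large $\Lambda$.
\end{lem}
\begin{proof}
Choose a unit vector $v$ in the spectral subspace of $|\zeta|$ for $(q^2\|\zeta\|,\|\zeta\|]$, belonging to one class of $l$ modulo $\Z$. The vectors $\Theta^jv$ lie in spectral subspaces for disjoint intervals, so they are orthogonal. Their norms are bounded below.

Given $\epsilon>0$, choose $l_0$ and $\xi\in E_{l_0}\cap\dom D$ within $\epsilon$ of $v$. For $0\le j\le m$, the vector $\xi_j=X^{m-j}Y^j\xi\in E_{l_0+m}$ represents $\Theta^j\xi$. By the Leibniz rule, \eqref{power} and its mirror, $\|D\xi_j\|\le K(m+1)$, with $K$ independent of $m$ and $j$.

Let $S$ be the spectral subspace of $|D|$ in $E_{l_0+m}$ for $[0,K(m+1)/\epsilon]$. Then $\xi_j$ is within $\epsilon$ of $S$. Hence $\Theta^jv$ is within $C\epsilon$ of the image of $S$ in $L$, where $C$ does not depend on $\epsilon$, $m$ or $j$. Fix $\epsilon$ so small that the $m+1$ orthonormal vectors $\Theta^jv/\|\Theta^jv\|$ are within $\frac12$ of this image. Summing the squared norms of their projections gives $\dim S\ge\frac34(m+1)$.

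Each highest weight vector generates a module of dimension at least $2m+1$. Therefore
\[
n_D(\Lambda)\ge\tfrac34\sum_{m+1\le\epsilon\Lambda/K}(m+1)(2m+1).\qedhere
\]
\end{proof}

\begin{lem}
The operator $\zeta$ is not zero.
\end{lem}
\begin{proof}
Suppose that $\zeta=0$. We first show that $\Theta$ is a self-adjoint unitary commuting with $B$. The mirror of \eqref{XX} shows, as $l\to\infty$, that $\Theta$ is isometric. By \eqref{zeta},
\[
q^2B\Theta-\Theta B=(q^2-1)\tau_a .
\]
The equation $q^2\tau_{y'}=\tau_y$ has no solution with $y'-y\in2\Z\setminus\{0\}$. Indeed, for $y>0$ we have $\tau_y<q^{-2}\tau_y<\tau_{y+2}$, the case $y<0$ is symmetric, and $y=0$ is clear. Hence $\Theta$ preserves each $L_N$, and $B\Theta=\tau_a$.

If $a\ne0$, then $\Theta$ is a real scalar on each $L_N$, as required. If $a=0$, then $B=0$ and $L=E_0$. For $\xi,\eta\in E_0$, equivariance gives $\xi x^*=x^*\Theta\xi$. The commutant property then gives
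\[
\chi_{0,0}\ip{\xi,\Theta\eta}=\ip{x\xi,\eta x}=q^{-2}\ip{\xi x^*,x^*\eta}=\chi_{0,0}\ip{\Theta\xi,\eta}.
\]
So in both cases $\Theta=\Theta^*=\Theta^{-1}$ acts on every $E_l$, and $Y=X\Theta=\Theta X$.

Choose an eigenvalue $s=\pm1$ of $\Theta$. Its eigenspace lies in a single $L_N$, since $B=s\tau_a$ on it. Put $l=|N|$, and let $E^s$ be this eigenspace in $E_l$. The operator $X^*(X+sY)$ preserves $\dom D$, and on $E_l$ it is a non-zero multiple of the projection onto $E^s$. Thus $E^s\cap\dom D$ is dense in $E^s$.

Take $0\ne\xi\in E^s\cap\dom D$, and let $\Pi$ project onto the copy of $\M_N$ that it generates. Then $\Pi$ commutes with $Y$, and hence with the right action, by Lemma~\ref{van} applied to $[\Pi,R]$. The compression $\Pi D\Pi$ is a real scalar $\kappa_{l'}$ on each spin $l'$.

The vectors $x^*\xi$ and $\xi x^*$ have components only in spins $l$ and $l+1$. Call the latter $\psi$ and $\psi'$. Applying $e^2$ shows that $\psi'=sq^{-4l}\psi$. The first order condition gives
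\[
q^2\ip{[D,x]\xi,Y\xi}=\ip{[D,x](\xi x^*),\xi}=-\ip{\xi x^*,[D,x^*]\xi},
\]
that is,
\[
(\kappa_{l+1}-\kappa_l)\bigl(q^2\|X\xi\|^2+q^{-4l}\|\psi\|^2\bigr)=0 .
\]
Hence $\ip{[D,X]\xi,X\xi}=0$. By polarization and density, $[D,X]\xi$ is orthogonal to $XE^s$, so it lies in the eigenspace $\Theta=-s$. Using the first order condition again,
\[
[D,X]X\xi=s[D,X]Y\xi=sY[D,X]\xi=-X[D,X]\xi .
\]
Thus $[D,X^2]\xi=0$. Since $[D,X^2]$ commutes with $Y$ and $X^{2i}\xi=Y^{2i}\xi$, we get $DX^{2i}\xi=X^{2i}D\xi$ for all $i$. By \eqref{power}, the orthogonal vectors $X^{2i}\xi$ are bounded in the graph norm of $D$ and bounded below in norm. This contradicts compactness of the resolvent.
\end{proof}

\section{Analytic properties}\label{sec:an}

The bound of Theorem~\ref{lower} is also attained by regular triples. One more dimension suffices to combine regularity with the isospectral class, including on the standard sphere.

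\begin{prop}\label{reg}
There are regular equivariant even spectral triples on $\A(S^2_{qt})$ with an exact real structure of KO-dimension $2$, of the following kinds:
\begin{itemize}
\item[(i)] of metric dimension $3$, for every $t\in[0,1)$;
\item[(ii)] of metric dimension $4$ and in the K-homology class of the isospectral triple, for every $t\in[0,1]$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Take $\K^\pm=\DD^+_{1/2}$ and $D^+=N+N'$, and apply Lemma~\ref{double}. By Lemma~\ref{symb}, $|D|$ is $l$ plus a bounded spin preserving operator, so the dimension is $3$. The bounded operators which change the spin by a bounded amount form an algebra stable under $[|D|,\,\cdot\,]$. It contains $\pi(b)$ and, by Lemma~\ref{comm}, $[D,\pi(b)]$.

(ii) The definitions of a Hilbert bimodule and its conjugate, and Lemma~\ref{double}, make sense for $t=1$ as well. Let $(\mathcal S,D_1,\gamma_1)$ be the isospectral triple. Let $\mathcal T=\M_0\oplus\M_1$, graded by its summands, with the modules and bases of \cite[Proposition 4.1]{DDLW}. Let $D_2$ be $l$ times the exchange of the summands on spin $l\ge1$, and zero on spin $0$.

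The proof of \cite[Lemma 4.4]{DDLW} shows that, for every fixed $N$, the matrix coefficients of the generators on $\M_N$ and $\M_0$ differ by $O(q^l)$. So $D_2$ has bounded commutators. Its index is $1$, while that of $D_1$ is $0$.

Put $\K=\mathcal S\otimes\bar{\mathcal T}$, with $\U$ acting by the coproduct, the left action on $\mathcal S$ and the right action on $\bar{\mathcal T}$. Apply Lemma~\ref{double} to $D_1\otimes1+\gamma_1\otimes\bar D_2$. In terms of the spins $l_1,l_2$ of the factors,
\[
|D|=\bigl((l_1+\tfrac12)^2+l_2^2\bigr)^{1/2},
\]
so the dimension is $4$. This is a Lipschitz function of $(l_1,l_2)$. Each $\pi(b)$ and $[D,\pi(b)]$ is a finite sum of bounded operators shifting $(l_1,l_2)$ by a fixed amount, which gives regularity. Both halves of the triple are exterior products, so its class is $\operatorname{ind}(D_2)[D_1]\pm\operatorname{ind}(D_1)[D_2]=[D_1]$.
\end{proof}

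\section{Final remarks}

For any $n\in\{\frac12,1,\dots\}$, the operator \eqref{D} gives \eqref{virt} with $\M_{\pm n}$ in place of $\M_{\pm1/2}$. So the K-homology classes of the twisted triples on $\M_n\oplus\M_{-n}$, considered in \cite[Section 9]{DDLW} and \cite{Si}, also have exact equivariant representatives of dimension $3$.

Our spinor modules have infinite rank. This is forced for $t\ne1$, since the orthogonal vectors $\Theta^jv$ of Lemma~\ref{nonzero} show that $\bigoplus_NL_N$ is infinite dimensional. The hypothesis $t\ne1$ in Theorem~\ref{lower} is necessary, by \cite{DS}.

The triple of Proposition~\ref{reg}(i) has zero K-homology class. We have not decided whether, for $t\ne1$, a regular exact equivariant triple in the isospectral class can have dimension below $4$.

\end{document}
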